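\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vk}[1]{\boldsymbol{#1}}
\newcommand{\E}[1]{\mathbb{E}\left\{#1\right\}}
\newcommand{\pk}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\I}[1]{\mathbb{I}\{#1\}}
\newcommand{\expon}[1]{\exp\left(#1\right)}
\newcommand{\DUR}{\Delta_{(r)}(\vk{u})}
\newcommand{\sumin}{\sum_{\substack{1\le i\le d\\ 1\le j<k\le n}}}
\newcommand{\sumout}{\sum_{\substack{1\le i<l\le d\\ 1\le j,k\le n}}}
\newcommand{\proofof}[1]{\medskip\noindent{\bf Proof of #1:}}
\newcommand{\QED}{\hfill$\Box$}


\begin{document}

\title[Comparison Inequalities for Gaussian Order Statistics]
{An Elementary Proof of the Comparison Inequalities for Order Statistics of Gaussian Arrays}
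\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\noindent{\bf Abstract:} D\c{e}bicki, Hashorva, Ji and Ling extended the normal comparison
inequality of Li and Shao to order statistics of Gaussian arrays. We give a short self-contained
proof of their theorem, with the same constants, in which nothing is differentiated and all ranks
are treated at once. When a single correlation changes, probability moves inside a conditional
$2\times2$ table with fixed margins. Adding up the moved mass reduces the theorem to dimension two,
where it follows by rotating an arc of a circle. The same argument yields their refined bound for
arrays with independent columns.

\noindent{\bf Key Words:} normal comparison inequality; order statistics; Gaussian array;
Slepian's inequality; bivariate reduction.

\section{Introduction}

Normal comparison inequalities estimate how much a Gaussian probability can change when the
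correlations are altered. They originate with Slepian \cite{Slepian} and Berman \cite{Berman} and
underlie much of Gaussian extreme value theory; see, e.g., \cite{LLR,Pit}. Li and Shao
\cite{LiShao} obtained a version for distribution functions in which each pair of coordinates
contributes a difference of arcsines times an exponential factor. D\c{e}bicki, Hashorva, Ji and
Ling \cite{DHJL} proved that a bound of the same form holds for order statistics, and their result
is the subject of this note.

We use their notation. A \emph{standard Gaussian array} is a $d\times n$ array of jointly Gaussian
$N(0,1)$ random variables, whose covariance matrix may be singular. Let $\mathcal X=(X_{ij})$ and
$\mathcal Y=(Y_{ij})$ be two such arrays, with covariance matrices $\Sigma^{(1)}$ and
$\Sigma^{(0)}$ given by
$$\sigma^{(1)}_{ij,lk}=\E{X_{ij}X_{lk}},\qquad \sigma^{(0)}_{ij,lk}=\E{Y_{ij}Y_{lk}}.$$
Write $X_{i(r)}$ for the $r$th smallest entry of row $i$ and
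$\vk X_{(r)}=(X_{1(r)},\ldots,X_{d(r)})$, and likewise for other arrays. The quantity to be
estimated is
$$\DUR=\pk{\vk X_{(r)}\le\vk u}-\pk{\vk Y_{(r)}\le\vk u},\qquad \vk u\in\R^d.$$

The proof in \cite{DHJL} (we always refer to the arXiv version) takes the case $r=1$ from Lu and
Wang \cite{LuWang}. For $r=2$, and again for $r>2$, it differentiates the $dn$-dimensional density
by means of Plackett's equation \cite{Plackett}, evaluates the resulting integrals region by region,
and concludes with an estimate from \cite{LiShao}. The variants in \cite{NingTan,Tan} build on that
computation. For general threshold events the method is developed by Piterbarg
\cite[Chapter 1]{Pit}, and it is recast in terms of pivotal events by Rivera and Vanneuville
\cite[Section 2]{RV}; see also \cite{BMR}. These treatments organize the boundary terms more
economically, but they too differentiate along a Gaussian interpolation and integrate by parts.

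Our proof dispenses with that analysis. It uses two facts about the normal law: the linear
regression formula for conditional distributions, and the polar form of a standard normal vector in
the plane. The first shows that $\DUR$ is bounded by the sum of the corresponding differences for
pairs of entries (Proposition \ref{P}). The second handles a single pair (Lemma \ref{L}) and explains
the shape of the bound. The difference of arcsines is an angle of rotation, and the exponential
factor is the probability of falling outside a disc.

The devices themselves have a history. Reducing a change in one correlation to a planar problem is a
known route to Slepian-type inequalities and to the supermodular order for normal and elliptical
laws; see Das Gupta et al.\ \cite{DasGupta}, Block and Sampson \cite{BS}, and also \cite{AR,MS}.
Transfers of mass in a $2\times2$ table appear in Tchen \cite{Tchen}. Bounds by sums over pairs are
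familiar from Newman's inequality \cite{Newman}, and measuring bivariate normal probabilities by
angles goes back to Sheppard \cite{Sheppard}. What we add is the observation that the reduction can
be made quantitative at no cost. The mass moved on behalf of each pair telescopes to a bivariate
difference, so neither ordered correlations nor a supermodular test function is needed.

The statements are collected in Section 2 and proved in Section 3. The Appendix contains a tail
estimate which is used only for the refinement in Theorem \ref{T2}.

\section{Main Results}

With $x_+=\max(x,0)$, put $\rho_{ij,lk}=\max(|\sigma^{(0)}_{ij,lk}|,|\sigma^{(1)}_{ij,lk}|)$ and
$$Q_{ij,lk}=\big|\arcsin\sigma^{(1)}_{ij,lk}-\arcsin\sigma^{(0)}_{ij,lk}\big|,\qquad
Q^+_{ij,lk}=\big(\arcsin\sigma^{(1)}_{ij,lk}-\arcsin\sigma^{(0)}_{ij,lk}\big)_+.$$

\begin{theo}[{\cite[Theorem 2.1]{DHJL}}]\label{T1}
For all standard Gaussian arrays $\mathcal X,\mathcal Y$, all $1\le r\le n$ and all $\vk u\in\R^d$,
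\begin{equation}\label{abs}
|\DUR|\le\frac1{2\pi}\Bigg(\sumin Q_{ij,ik}\expon{-\frac{u_i^2}{1+\rho_{ij,ik}}}
+\sumout Q_{ij,lk}\expon{-\frac{u_i^2+u_l^2}{2(1+\rho_{ij,lk})}}\Bigg).
\end{equation}
When the correlations within rows agree, that is,
\begin{equation}\label{rows}
\sigma^{(1)}_{ij,ik}=\sigma^{(0)}_{ij,ik},\qquad 1\le i\le d,\ 1\le j,k\le n,
\end{equation}
we also have
\begin{equation}\label{plus}
\DUR\le\frac1{2\pi}\sumout Q^+_{ij,lk}\expon{-\frac{u_i^2+u_l^2}{2(1+\rho_{ij,lk})}}.
\end{equation}
\end{theo}

We deduce Theorem \ref{T1} from a stronger inequality, stated in terms of the bivariate differences
$$\Delta_{ij,lk}=\pk{X_{ij}\le u_i,\ X_{lk}\le u_l}-\pk{Y_{ij}\le u_i,\ Y_{lk}\le u_l}.$$

\begin{prop}\label{P}
For all standard Gaussian arrays $\mathcal X,\mathcal Y$, all $1\le r\le n$ and all $\vk u\in\R^d$,
\begin{equation}\label{pairs}
\DUR\le\sumin|\Delta_{ij,ik}|+\sumout(\Delta_{ij,lk})_+ .
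\end{equation}
\end{prop}

\begin{remark}
a) The only property of the event $\{X_{i(r)}\le u_i\}$ that we use is that its indicator is a
non-decreasing function of $\I{X_{ij}\le u_i}$, $1\le j\le n$. So \eqref{abs}, \eqref{plus} and
\eqref{pairs} hold for any intersection of such events, one for each row. For instance, the rank may
depend on the row.

b) The absolute values in \eqref{pairs} cannot be replaced by positive parts. Take $d=1$, $n=2$,
$r=1$, with $X_{11},X_{12}$ independent and $Y_{11}=Y_{12}$. Then
$\Delta_{(1)}(u)=-\Delta_{11,12}=\Phi(u)(1-\Phi(u))>0$ for every $u$, where $\Phi$ is the $N(0,1)$
distribution function. The same example shows that the one-sided bound for large levels in
\cite[Remark 2.2 b)]{DHJL}, which omits \eqref{rows}, fails for $r=1$.
\end{remark}

The second principal result of \cite{DHJL} concerns arrays with independent, identically distributed
columns:
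\begin{equation}\label{cols}
\sigma^{(\kappa)}_{ij,lk}=\sigma^{(\kappa)}_{il}\,\I{j=k},\qquad
1\le i,l\le d,\ 1\le j,k\le n,\ \kappa=0,1.
\end{equation}
Our argument covers it as well. Set $\rho_{il}=\max(|\sigma^{(0)}_{il}|,|\sigma^{(1)}_{il}|)$ and
$$A^{(r)}_{il}=\int_{\sigma^{(0)}_{il}}^{\sigma^{(1)}_{il}}
\frac{(1+|s|)^{2(n-r)}}{(1-s^2)^{(n-r+1)/2}}\,ds\in[-\infty,\infty].$$

\begin{theo}[{\cite[Theorem 2.4]{DHJL}}]\label{T2}
Suppose that \eqref{cols} holds and that $u=\min_{1\le i\le d}u_i>0$. Then for $1\le r\le n$
\begin{equation}\label{sharp}
\DUR\le\frac{n\binom{n-1}{r-1}^2}{(2\pi)^{n-r+1}}\,u^{-2(n-r)}
\sum_{1\le i<l\le d}\big(A^{(r)}_{il}\big)_+\expon{-\frac{(n-r+1)u^2}{1+\rho_{il}}}.
\end{equation}
The same expression, with $|A^{(r)}_{il}|$ in place of $(A^{(r)}_{il})_+$, bounds $|\DUR|$.
\end{theo}

\section{Proofs}

Let $H(x,y;s)$ be the distribution function of a Gaussian pair with $N(0,1)$ components and
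correlation $s$. The following lemma is the two-dimensional case of the inequalities of Slepian and
of Li and Shao. We prove it directly.

\begin{lem}\label{L}
If $x,y\in\R$, $-1\le s\le s'\le1$ and $\rho=\max(|s|,|s'|)$, then
$$0\le H(x,y;s')-H(x,y;s)\le\frac{\arcsin s'-\arcsin s}{2\pi}\expon{-\frac{x^2+y^2}{2(1+\rho)}}.$$
\end{lem}

\proofof{Lemma \ref{L}}
Let $(R,\Theta)$ be the polar coordinates of a standard normal vector in the plane. They are
independent, $\Theta$ is uniform, and $\pk{R^2\ge c}=e^{-c/2}$ for $c\ge0$. We have
$$H(x,y;\cos t)=\E{L(t)},\qquad L(t)=\pk{R\cos\Theta\le x,\ R\cos(\Theta-t)\le y\mid R}.$$
Put $\alpha'=\arccos s'\le\alpha=\arccos s$. Since $\alpha-\alpha'=\arcsin s'-\arcsin s$, it suffices
to show that
\begin{equation}\label{arc}
0\le L(\alpha')-L(\alpha)\le\frac{\alpha-\alpha'}{2\pi}\,\I{x^2+y^2\le(1+\rho)R^2}.
\end{equation}
If $R\le|y|$, then $L$ is constant. Otherwise $y=R\cos b$ with $0<b<\pi$, and the second condition in
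$L(t)$ confines $\Theta$ to the arc $[t+b,\,t-b+2\pi]$. Rotating this arc adds a piece at one end and
removes a piece at the other, so
$$L(\alpha')-L(\alpha)=\frac1{2\pi}\int_{\alpha'}^{\alpha}
\big(\I{R\cos(t+b)\le x}-\I{R\cos(t-b)\le x}\big)\,dt.$$
As $\cos(t+b)\le\cos(t-b)$ for $t\in[0,\pi]$, the integrand is $0$ or $1$. If it is $1$, the chord
joining the points with polar coordinates $(R,t\pm b)$ contains a point $(R_0,\psi)$ with
$R_0\cos\psi=x$. Like every point of this chord, it satisfies $R_0\cos(\psi-t)=y$ and $R_0\le R$.
Hence
$$x^2+y^2=R_0^2\big(1+\cos t\,\cos(2\psi-t)\big)\le(1+\rho)R^2,$$
and \eqref{arc} follows. \QED

\proofof{Proposition \ref{P}}
Let $F(\Gamma)=\pk{\vk Z_{(r)}\le\vk u}$, where $(Z_{ij})$ is a standard Gaussian array with
covariance matrix $\Gamma$.

\smallskip\noindent\underline{Changing one correlation.}
Let $\Gamma,\Gamma'$ be positive definite correlation matrices which differ only in the correlation
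of one pair $(Z_{ij},Z_{lk})$, equal to $s$ and $s'$, respectively. We claim that
\begin{equation}\label{step}
F(\Gamma')-F(\Gamma)=\theta\,\big(H(u_i,u_l;s')-H(u_i,u_l;s)\big),
\quad\text{where } |\theta|\le1,\ \text{ and }\theta\ge0\text{ if }i\ne l.
\end{equation}
By symmetry we may take $s\le s'$. Let $W$ be the vector of the other $dn-2$ entries. The laws of
$(W,Z_{ij})$ and of $(W,Z_{lk})$ do not change on passing from $\Gamma$ to $\Gamma'$. Given $W=w$,
the pair $(Z_{ij},Z_{lk})$ is therefore non-degenerate normal with the same marginals in both cases.
Its conditional covariance rises from $s-c$ to $s'-c$, where $c$ is the covariance of the two
regressions on $W$.

Consider the conditional law of $(\I{Z_{ij}\le u_i},\I{Z_{lk}\le u_l})$ given $W=w$, which is a
$2\times2$ table. By the lower bound in Lemma \ref{L}, applied after standardization, the cell
$(1,1)$ gains some mass $\eta(w)\ge0$. The margins are fixed, so $(0,0)$ also gains $\eta(w)$, while
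$(1,0)$ and $(0,1)$ each lose $\eta(w)$.

The event $\{\vk Z_{(r)}\le\vk u\}$ says that every row has at least $r$ entries at or below its
level. Given $W=w$, its indicator is thus a non-decreasing function $f_w:\{0,1\}^2\to\{0,1\}$ of the
cell. Consequently,
\begin{equation}\label{table}
F(\Gamma')-F(\Gamma)=\E{\eta(W)D(W)},\qquad H(u_i,u_l;s')-H(u_i,u_l;s)=\E{\eta(W)},
\end{equation}
where
$$D(w)=\big(f_w(1,1)-f_w(1,0)\big)-\big(f_w(0,1)-f_w(0,0)\big).$$
Both brackets lie in $\{0,1\}$, so $|D|\le1$. If $i\ne l$, then $f_w(a,b)=g(a)h(b)$ with
non-decreasing $\{0,1\}$-valued $g$ and $h$, so $D=(g(1)-g(0))(h(1)-h(0))\ge0$. Since $\eta\ge0$,
this proves \eqref{step}.

\smallskip\noindent\underline{Adding up the changes.}
Suppose that $\Sigma^{(0)}$ and $\Sigma^{(1)}$ are positive definite. Cut the segment from
$\Sigma^{(0)}$ to $\Sigma^{(1)}$ into $K$ equal pieces, and cross each piece by updating the
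correlations one at a time. Every matrix visited is entrywise within $2/K$ of this compact segment,
and hence is positive definite if $K$ is large. Each correlation moves monotonically from
$\sigma^{(0)}_{ij,lk}$ to $\sigma^{(1)}_{ij,lk}$, so the corresponding increments of
$H(u_i,u_l;\cdot)$ have one sign and add up to $\Delta_{ij,lk}$. Summing \eqref{step} over all
updates gives \eqref{pairs}.

In general, apply this to $\sqrt{1-\varepsilon}\,\mathcal X+\sqrt\varepsilon\,\mathcal N$ and
$\sqrt{1-\varepsilon}\,\mathcal Y+\sqrt\varepsilon\,\mathcal N$, where $\mathcal N$ is an independent
array of independent $N(0,1)$ variables, and let $\varepsilon\downarrow0$. All the probabilities in
\eqref{pairs} converge, because almost surely no entry of $\mathcal X$ or $\mathcal Y$ equals its
level. \QED

\proofof{Theorem \ref{T1}}
Proposition \ref{P}, applied to $(\mathcal X,\mathcal Y)$ and to $(\mathcal Y,\mathcal X)$, bounds
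$|\DUR|$ by the sum of $|\Delta_{ij,lk}|$ over all pairs of entries. Estimating each term by Lemma
\ref{L} gives \eqref{abs}. Under \eqref{rows} the first sum in \eqref{pairs} vanishes, and Lemma
\ref{L} applied to the second sum gives \eqref{plus}. \QED

\proofof{Theorem \ref{T2}}
We follow the same chain of updates and estimate $\theta$ more carefully, counting configurations as
in \cite{DHJL}. Put $m=n-r$ and $G(s)=H(-u,-u;|s|)$. This is the probability that both components of
a standard pair with correlation $|s|$ exceed $u$. By Lemma \ref{L}, it is continuous and
non-decreasing in $|s|$.

Assume first that $\Sigma^{(0)}$ and $\Sigma^{(1)}$ are positive definite. By \eqref{cols}, the
columns stay independent along the chain, and only pairs $(Z_{ij},Z_{lj})$ with $i<l$ are updated.
Consider such an update, from $s$ to $s'$. At that moment the correlation between rows $i$ and $l$ is
$s$ or $s'$ in every column.

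Let $E$ be the event that, in each of these two rows, exactly $m$ of the entries outside column $j$
exceed the level of the row. In \eqref{table} we have $D(W)\in\{0,1\}$, and $D(W)=0$ outside $E$.
Moreover, $\eta(W)$ depends only on column $j$, so it is independent of $E$. Hence \eqref{step} holds
with $0\le\theta\le\pk{E}$.

There are $\binom{n-1}{r-1}^2$ ways to choose the two sets of $m$ columns in which the exceedances
occur. If the two sets share $a$ columns, all the chosen entries exceed $u$ with probability at most
$$\max(G(s),G(s'))^a\,(1-\Phi(u))^{2(m-a)}\le\max(G(s),G(s'))^m,$$
because $(1-\Phi(u))^2=G(0)$. Thus $0\le\theta\le\binom{n-1}{r-1}^2\max(G(s),G(s'))^m$. Now apply
Lemma \ref{L} in \eqref{step}, sum over the updates in all $n$ columns, and let $K\to\infty$. The
Riemann--Stieltjes sums with respect to $\arcsin s$ converge, and we obtain
\begin{equation}\label{int}
\DUR\le\frac n{2\pi}\binom{n-1}{r-1}^2\sum_{1\le i<l\le d}\expon{-\frac{u^2}{1+\rho_{il}}}
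\Bigg(\int_{\sigma^{(0)}_{il}}^{\sigma^{(1)}_{il}}\frac{G(s)^m}{\sqrt{1-s^2}}\,ds\Bigg)_+.
\end{equation}
The right-hand side is continuous in the correlations, and the perturbation by $\mathcal N$ preserves
\eqref{cols}. So \eqref{int} holds for singular covariance matrices too. Inserting the estimate
\begin{equation}\label{tail}
G(s)\le\frac{(1+|s|)^2}{2\pi u^2\sqrt{1-s^2}}\expon{-\frac{u^2}{1+|s|}},\qquad |s|<1,
\end{equation}
and using $|s|\le\rho_{il}$ in the exponent, we get \eqref{sharp}. The bound on $|\DUR|$ follows on
interchanging $\mathcal X$ and $\mathcal Y$. \QED

\section{Appendix}

The estimate \eqref{tail} is classical; see \cite[Lemma 2.3]{Pickands}. We include the short
verification.

\proofof{\eqref{tail}}
We may take $0\le s<1$. The form $q(x,y)=(x^2-2sxy+y^2)/(2(1-s^2))$ is non-negative, and
$$q(u+x,u+y)=\frac{u^2+u(x+y)}{1+s}+q(x,y).$$
Therefore
$$2\pi\sqrt{1-s^2}\,G(s)=\int_0^\infty\!\!\int_0^\infty e^{-q(u+x,u+y)}\,dx\,dy
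\le e^{-u^2/(1+s)}\Big(\int_0^\infty e^{-ux/(1+s)}\,dx\Big)^2,$$
and the last integral equals $(1+s)/u$. \QED

\end{document}
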